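# Decidable structures and their randomizations: a proof by majority vote

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuervo Ovalle and Goldbring proved that a countable structure has a decidable presentation if and only if its Borel randomization has a computable presentation in which the constants are uniformly computable. We give a short, self-contained proof. One direction counts points of a grid. The other fixes one approximation to each constant and reads off the whole elementary diagram by majority vote. We also weaken the hypothesis on the constants and give short proofs of the accompanying refinements.

## 1. Introduction

Let $M$ be a countable structure in a computable language $L$, and let $R=M^{[0,1)}$ be its Borel randomization [K, BK]. Definitions are recalled in Section 2.

**Theorem 1** (Cuervo Ovalle–Goldbring [CG]). *The following are equivalent.*

(a) *$M$ has a decidable presentation.*

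(b) *$R$ has a computable presentation in which the constants are uniformly computable.*

(c) *$R$ has an aware computable presentation.*

The equivalence of (a) and (b) is the main theorem as stated in the introduction of [CG]. The equivalence of (a) and (c) is its form in [CG, Theorem 3.5]. Zhao [Z] showed that the condition on the constants cannot be dropped.

**Known proofs.** There are two arguments in [CG] for recovering $M$ from $R$.

The first replaces the given presentation by a normal form [CG, Proposition 2.10]. It rests on computable categoricity of the probability algebra. That is proved using quantifier elimination, a perturbation lemma for types, a basis theorem for c.e. closed sets, and an effective back-and-forth.

The second is sketched after [CG, Theorem 3.5], and is the simplest earlier argument I know. Given a formula and a tuple of constants, it searches through formally nested balls for approximations that are sufficiently good for that tuple. The introduction of [Z] explains the theorem in the same way, through arbitrarily accurate access to the constants.

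**What is new.** We choose the approximations once, before any formula is given, with summable errors. They then *equal* the constants, all simultaneously, on one event of measure greater than $3/4$. Every formula is decided by evaluating one measure at the fixed precision $1/4$. This removes the normal form from the first argument. From the second it removes the nested balls, the search for each query, and the dependence of the accuracy on the tuple.

The second argument is already short, so the saving over it is in steps and hypotheses more than in pages. In particular, the vote does not require any constant to be a computable point. This leads to a stronger converse, Proposition 2.

For the other direction we use the same step functions as [CG], but code them by words. Sums over products of partitions become a single count, which handles all generated events at once. The translation between (b) and (c) is a streamlined form of [CG, Proposition 2.6], proved here in full.

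The entire proof of Theorem 1 is Section 3, and it uses only elementary measure theory. Sections 4 and 5 are supplements. Section 5 gives short proofs of the normal form, the categoricity theorem, and the effective quantifier elimination of [CG].

## 2. Definitions

Let $\mu$ be Lebesgue measure on $[0,1)$. The structure $R$ has two sorts, both taken modulo null sets: the *random variables*, which are the Borel maps $[0,1)\to M$, and the *events*, which are the Borel sets. It has the Boolean operations, the predicate $\mu$, and for each $L$-formula $\varphi$ the operation
$$[\![\varphi(\vec f)]\!]=\{t: M\models\varphi(\vec f(t))\}.$$
The metrics are $d(f,g)=\mu[\![f\ne g]\!]$ and $d(E,F)=\mu(E\triangle F)$. Both are complete, because by Borel–Cantelli a sequence with summable consecutive distances is eventually constant at almost every $t$. We identify elements of $M$ with constant functions. Distinct constants are at distance $1$.

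A *presentation* of $R$ is a sequence of *special points* in each sort such that the *generated points*, the values of terms at special points, are dense. Algorithms receive generated points as terms. No operation outputs a random variable, so the special random variables are themselves dense.

- The presentation is *computable* if $\mu(E)$ is a computable real, uniformly in the generated event $E$. This includes computability of both metrics.
- A sequence $(g_i)$ is *computable* in the presentation if from $i$ and a rational $\varepsilon>0$ one can compute a generated point within $\varepsilon$ of $g_i$. The constants are *uniformly computable* if some enumeration of $M$ is a computable sequence.
- The presentation is *aware* if the relation $d(p,M)<r$ is c.e., for $p$ a special random variable and $r$ rational.

Given a sequence $\mathbf a=(a_i)_{i\ge0}$, write $\varphi(\mathbf a)$ for the result of substituting $a_i$ for each free variable $x_i$ of $\varphi$. A *decidable presentation* of $M$ is an enumeration $\mathbf a$ of $M$, possibly with repetitions, such that $\{\varphi:M\models\varphi(\mathbf a)\}$ is computable. Allowing a generating sequence, as in [CG], changes nothing, since one can list the values of all terms.

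## 3. Proof of Theorem 1

**(a) ⇒ (b): counting.** Let $\mathbf a$ be a decidable presentation. Call the intervals $[j/n,(j+1)/n)$, for $0\le j<n$, the *$n$-cells*. Let $W(\mathbf a)$ have all cells as its special events, and as its special random variables the step functions
$$f_w(t)=a_{w(\lfloor nt\rfloor)},\qquad w\in\mathbb N^n,\ n\ge1.$$
The constants are given by the one-letter words, so they are uniformly computable.

For density, let $f$ be a random variable or the indicator of an event, and regard its values as integers. By Lusin's theorem, $f$ is continuous, hence uniformly continuous, when restricted to some compact set $C$ with $\mu(C)>1-\varepsilon$. For large $n$ it is therefore constant on the part of $C$ in each $n$-cell. So it agrees on $C$ with a step function.

Given a generated event $E$, let $N$ be the product of the numbers $n$ attached to the words and cells in its term. Then $E$ is a union of $N$-cells, so
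$$\mu(E)=\frac{\#\{j<N: j/N\in E\}}{N}.$$
Each test $j/N\in E$ is decidable because $\mathbf a$ is. Thus $W(\mathbf a)$ is a computable presentation.

**(b) ⇒ (a): voting.** Let $\mathbf a$ be an enumeration of $M$ that is computable in the given presentation. For each $i$, compute one special point $p_i$ with $d(p_i,a_i)<2^{-i-3}$. The event
$$G=\{t: p_i(t)=a_i\text{ for all }i\}$$
has measure greater than $1-\sum_i2^{-i-3}=3/4$.

The event $[\![\varphi(\mathbf p)]\!]$ contains $G$ if $M\models\varphi(\mathbf a)$, and is disjoint from $G$ otherwise. So compute its measure to within $1/4$. The answer exceeds $1/2$ exactly when $M\models\varphi(\mathbf a)$. Hence $\mathbf a$ is decidable.

**(b) ⇔ (c), for the same presentation.** If $\mathbf a$ is a computable enumeration of the constants, then $d(p,M)<r$ is the c.e. condition $\exists i\ d(p,a_i)<r$.

Conversely, assume awareness. List the special points $q_i$ with $d(q_i,M)<1/4$, and let $a_i$ be the constant within $1/4$ of $q_i$. By density, $\mathbf a$ enumerates $M$. Given $i$ and $\varepsilon\le1/4$, search for a special $p$ with $d(p,M)<\varepsilon$ and $d(p,q_i)<1/2$. Any special point within $\varepsilon$ of $a_i$ qualifies, so the search ends. The constant within $\varepsilon$ of $p$ is at distance less than $\frac14+\frac12+\frac14=1$ from $a_i$, so it equals $a_i$. ∎

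## 4. A weaker hypothesis suffices

The vote used only the event $G$. In fact any positive measure will do.

**Proposition 2.** *Fix a computable presentation of $R$ and an effective list $\mathbf p$ of special random variables. Suppose that $\mathbf a$ enumerates $M$ and that $G=\{t:p_i(t)=a_i\text{ for all }i\}$ has positive measure. Then $\mathbf a$ is decidable.*

*Proof.* Put $m(\varphi)=\mu[\![\varphi(\mathbf p)]\!]$, and call $\varphi$ true if $M\models\varphi(\mathbf a)$. Let $c$ be the infimum of $m(\varphi)$ over true $\varphi$, so that $c\ge\mu(G)>0$. Fix a true $\theta$ with $m(\theta)<2c$. For every true $\varphi$,
$$m(\theta\wedge\varphi)\ge c>m(\theta\wedge\neg\varphi).$$
Thus for any $\varphi$, the computable reals $m(\theta\wedge\varphi)$ and $m(\theta\wedge\neg\varphi)$ are distinct, and the larger one identifies the true alternative. ∎

This is the classical majority argument of de Leeuw, Moore, Shannon and Shapiro [LMSS] and of Sacks [S], applied to the elementary diagram.

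As a condition on presentations, the hypothesis is strictly weaker than awareness. For the pure set $M=\{0,1\}$, Zhao [Z, §3] gives a computable presentation in which neither constant is a computable point. Its special points include the indicators of an event $A$ and of its complement. These two functions are constant, with distinct values, on each of $A$ and $A^c$. So Proposition 2 applies, although no algorithm approximates either constant arbitrarily well.

## 5. Refinements

Nothing in this section is needed for Theorem 1.

### The normal form

Presentations $P$ and $Q$ of $R$ are *computably isomorphic* if some automorphism of $R$ sends the generated points of $P$ to a computable sequence of $Q$, and its inverse does the reverse. Up to recoding, $W(\mathbf a)$ is the induced presentation of [CG]. The next result is therefore [CG, Proposition 2.10], the additional conclusion of their first proof.

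We use Carathéodory's interval construction [H, §41] in place of types and back-and-forth. See [CMS] for related effective results on $L^p$ spaces.

**Proposition 3.** *Let $P$ be a computable presentation of $R$ in which the enumeration $\mathbf a$ of $M$ is computable. Then $P$ is computably isomorphic to $W(\mathbf a)$.*

*Proof.* By Section 3, $\mathbf a$ is decidable. List the generated events of $P$ as $E_0,E_1,\dots$. Put $C_\emptyset=I_\emptyset=[0,1)$. For each binary string $s$, set
$$C_{s0}=C_s\setminus E_{|s|},\qquad C_{s1}=C_s\cap E_{|s|}.$$
Cut $I_s$ into consecutive intervals $I_{s0},I_{s1}$ of lengths $\mu(C_{s0}),\mu(C_{s1})$, allowing length zero. The endpoints are uniformly computable.

The assignment $C_s\mapsto I_s$ defines a measure-preserving Boolean embedding on the generated events. It extends by continuity to an embedding $\sigma$ of the whole event algebra, with closed range. By density, for each $\varepsilon>0$ finitely many generated events of measure less than $\varepsilon$ cover $[0,1)$. Hence $\max_{|s|=n}\mu(I_s)\to0$. Finite unions of the $I_s$ therefore approximate every cell, and $\sigma$ is onto.

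A random variable $f$ is the same thing as a countable partition $([\![f=b]\!])_{b\in M}$. So we may extend $\sigma$ by setting $[\![\sigma f=b]\!]=\sigma[\![f=b]\!]$. This gives an automorphism of $R$, because $\sigma$ preserves countable unions and
$$[\![\varphi(\vec f)]\!]=\bigcup_{M\models\varphi(\vec b)}\ \bigcap_k\,[\![f_k=b_k]\!].$$

For a generated event $E$ of $P$ and a cell $J$, we can compute $\mu(\sigma E\cap J)$ from the endpoints of the $I_s$. So we can compute $d(\sigma E,F)$ for each generated event $F$ of $W(\mathbf a)$. For a special random variable $p$ of $P$ and $w\in\mathbb N^n$,
$$1-d(\sigma p,f_w)=\sum_{j<n}\mu\Big(\sigma[\![p=a_{w(j)}]\!]\cap\big[\tfrac jn,\tfrac{j+1}n\big)\Big).$$
This is also computable, since replacing $a_{w(j)}$ by a special point of $P$ within $\delta$ changes its summand by at most $\delta$. All distances between the two dense families are thus computable. Searching for close pairs computes both $\sigma$ and $\sigma^{-1}$. ∎

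### Computable categoricity

Call $M$ *effectively $\omega$-categorical* if it is $\omega$-categorical and from $n$ one can compute a finite list of formulas isolating its $n$-types. The following is [CG, Theorem 4.9]. The proof applies automorphisms of $M$ pointwise, a device also used in [Z].

**Corollary 4.** *If $M$ is effectively $\omega$-categorical, then any two computable presentations of $R$ are computably isomorphic.*

*Proof.* Let $P$ be a computable presentation, with special random variables $p_i$. The theory of $M$ is decidable, since $\mu[\![\varphi]\!]$ is the truth value of a sentence $\varphi$. The effective Henkin construction and $\omega$-categoricity give a decidable presentation $\mathbf a$ of $M$. Fix it independently of $P$.

By density, $(p_i(t))_i$ enumerates $M$ for almost every $t$. For such $t$, run the classical back-and-forth between $\mathbf a$ and $(p_i(t))_i$. At each step, find the isolating formula of the enlarged tuple on one side, and take the least index that satisfies it on the other. This gives an automorphism $\alpha_t$ of $M$. Put $c_j(t)=\alpha_t(a_j)$.

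Given $j$, a single algorithm finds an $i$ with $c_j(t)=p_i(t)$ by asking whether $t$ lies in finitely many generated events. Listing its halting runs, we enumerate disjoint generated events $F_l$ of total measure $1$ and indices $i_l$ with $c_j=p_{i_l}$ on $F_l$. So $c_j$ is a random variable, and for special $p$,
$$1-d(p,c_j)=\sum_l\mu\big(F_l\cap[\![p=p_{i_l}]\!]\big).$$
The relation $d(p,c_j)<\varepsilon$ is therefore c.e., and $(c_j)$ is computable in $P$.

Define $(\tau f)(t)=\alpha_t^{-1}(f(t))$, and let $\tau$ fix all events. This is an automorphism of $R$ with $\tau c_j=a_j$. The presentation $\tau P$ is computable, is computably isomorphic to $P$, and makes $\mathbf a$ computable. By Proposition 3 it is computably isomorphic to $W(\mathbf a)$. ∎

### Effective quantifier elimination

A connective is *restricted* if it is built from $0$, $1$, $x/2$ and $\max(x-y,0)$. A formula is restricted if its connectives are. A presentation of $R$ is *decidable* if the values of all restricted formulas at generated points are uniformly computable.

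The next result is [CG, Theorem 5.2]. It shows that every computable presentation of $R$ is decidable, so the presentations in Theorem 1(b) and (c) are decidable too. The reduction to sign patterns follows [K, CG]. A finite minimum replaces the theory of definable families developed in [CG].

**Proposition 5.** *An algorithm depending only on $L$ takes a restricted formula $\Phi$ and a rational $\varepsilon>0$, and returns a quantifier-free restricted $\Psi$ with $|\Phi-\Psi|\le\varepsilon$ throughout $R$, and hence in every model of its theory.*

*Proof.* Restricted connectives have computable Lipschitz bounds. They include $1-x$, minimum, truncated addition, and multiplication by dyadic rationals in $[0,1]$. By induction on formulas, it suffices to treat $\inf_X\psi$ with $\psi$ quantifier-free. Write every atomic subformula of $\psi$ as the measure of an event. Let $\vec Y$ and $\vec A$ be the other variables, ranging over random variables and events respectively.

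A *sign pattern* of a finite list is a conjunction containing each member or its negation. Suppose first that $X$ ranges over random variables. Let $\theta_j(x,\vec y)$ be the sign patterns of the $L$-formulas occurring in $\psi$. Let $C$ range over the sign patterns of the events $\vec A$ and $[\![\exists x\,\theta_j(x,\vec Y)]\!]$. Let $J_C$ be the set of $j$ for which the latter event occurs positively in $C$. If $J_C$ is empty then so is $C$, and we discard it.

Each atomic subformula of $\psi$ is a sum of some of the numbers
$$z_{Cj}=\mu\big(C\cap[\![\theta_j(X,\vec Y)]\!]\big),\qquad j\in J_C.$$
So we can compute a restricted connective $u$ with $\psi=u(z)$.

As $X$ varies, the possible vectors $z$ are exactly those with $z_{Cj}=\lambda_{Cj}\mu(C)$, where each $(\lambda_{Cj})_{j\in J_C}$ is a probability vector. Indeed, $\sum_jz_{Cj}=\mu(C)$ always holds. Conversely, cut $C$ into pieces of the prescribed measures. On the $j$th piece let $X(t)$ be the first witness to $\theta_j(x,\vec Y(t))$ in a fixed enumeration of $M$. Therefore
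$$\inf_X\psi=\min_\lambda\,u\big((\lambda_{Cj}\,\mu(C))_{C,j}\big).$$

Now allow only those $\lambda$ whose entries are multiples of $2^{-k}$. The right side becomes a finite minimum, hence a quantifier-free restricted formula. By rounding partial sums, every probability vector is within $2^{-k}$ of an allowed one in each coordinate. So the error is at most $2^{-k}$ times the Lipschitz bound of $u$ in the maximum norm. Choose $k$ to make this at most $\varepsilon$.

If $X$ ranges over events, let $C$ range over the sign patterns of $\vec A$ and the terms $[\![\varphi(\vec Y)]\!]$ in $\psi$. The same argument applies with $z_{C0}=\mu(C\setminus X)$ and $z_{C1}=\mu(C\cap X)$. ∎

## References

[BK] I. Ben Yaacov and H. J. Keisler, *Randomizations of models as metric structures*, Confluentes Math. 1 (2009), 197–223.

[CMS] J. Clanin, T. H. McNicholl and D. Stull, *Analytic computable structure theory and $L^p$ spaces*, arXiv:1701.00840.

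[CG] N. Cuervo Ovalle and I. Goldbring, *Computable presentations of randomizations*, arXiv:2506.06187 (2025).

[H] P. R. Halmos, *Measure Theory*, Van Nostrand, 1950.

[K] H. J. Keisler, *Randomizing a model*, Adv. Math. 143 (1999), 124–158.

[LMSS] K. de Leeuw, E. F. Moore, C. E. Shannon and N. Shapiro, *Computability by probabilistic machines*, in Automata Studies, Princeton University Press, 1956, 183–212.

[S] G. E. Sacks, *Degrees of Unsolvability*, Princeton University Press, 1963.

[Z] X. Zhao, *Non-aware computable presentations of randomizations*, arXiv:2610.30569 (2026).
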